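# Causal rough path lifts of general self-similar processes, and the endpoint Lyons–Victoir theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu recently constructed a stationary, causal, exactly self-similar geometric lift of fractional Brownian motion with Hurst index $H\le 1/4$. We show that Gaussianity is not needed. For every $H\ne1/2$, every $H$-self-similar process with stationary increments and a finite moment of order $p>1/H$ has such a lift, with sharp moment bounds. This is false for $H=1/2$ and for $p<1/H$. The lift comes from one locally Lipschitz map, defined on all adapted processes that satisfy Kolmogorov's condition. The main step also shows that the Lyons–Victoir extension theorem holds without loss at every integer exponent $N\ge3$. Finally, we obtain the optimal lag exponent in Xu's approximation theorem.

## 1. Introduction

### 1.1 Conventions

Let $\mathfrak L_k\subset(\mathbb R^d)^{\otimes k}$ be the space of Lie polynomials of degree $k$. Let $G^N=\exp(\mathfrak L_1\oplus\dots\oplus\mathfrak L_N)$, inside the tensor algebra truncated at degree $N$. We write $g^k$ for the degree-$k$ part of a tensor $g$, and $L_*$ for the action of a linear map $L$ on tensors.

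We work on a probability space with a complete filtration $(\mathcal F_t)_{t\in\mathbb R}$, and write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. For an $\mathbb R^d$-valued process $(X_t)_{t\in\mathbb R}$ and a fixed moment exponent $p$, put
$$X_{st}=X_t-X_s,\qquad [X]_H=\sup_{s<t}\frac{\|X_{st}\|_p}{|t-s|^H}.$$
Only increments matter, so we normalise $X_0=0$.

A family $(Z_{st})_{s\le t}$ is *causal* if each $Z_{st}$ is $\mathcal F_t$-measurable. A process is causal if its increments are. Every $X$ is causal for *its own filtration* $\mathcal F^X_t$, the completion of $\sigma(X_{uv}:u\le v\le t)$.

A *step-$N$ lift* of $X$ is a $G^N$-valued family with $\mathbf X^1_{st}=X_{st}$ that satisfies Chen's identity $\mathbf X_{st}=\mathbf X_{su}\mathbf X_{ut}$ for $s\le u\le t$. We abbreviate "$H$-self-similar with stationary increments" to *$H$-sssi*, and fractional Brownian motion to *fBm*.

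### 1.2 What was known

For $H>1/4$, fBm has the canonical lift of Coutin and Qian [CQ]. For $H\le1/4$ and $d\ge2$, no lift can depend only on the increments inside the interval $[s,t]$, by Chevyrev and Ferrucci [CF] and Han [Han]. Causality is the natural substitute. Nualart and Tindel [NT] constructed a causal lift of fBm on $[0,T]$. The best previous result is the following.

**Theorem (Xu [Xu, Theorem 1.2]).** *Let $B$ be fBm with independent components and $H\le1/4$. Let $N=\lfloor1/H\rfloor$ and $1/(N+1)<\alpha<H$.*

1. *$B$ has a causal, stationary, exactly self-similar geometric step-$N$ lift. It commutes with linear maps, and $\|\mathbf B^k_{st}\|_p\le C|t-s|^{kH}$ for all finite $p$.*
2. *This lift gives adapted integrals and solutions of rough differential equations. It is a limit of signatures of adapted piecewise linear paths.*
3. *If $H=1/N$, explicit models $Y^{R,\ell}$ with cutoff $R$ and lag $\ell$ converge in the $\alpha$-Hölder distance to a scale-free lift $Y^0$. The rate is $R^{-H}+\ell^\varepsilon$ for $\varepsilon<\min\{H/2,\,1-N\alpha\}$. The limit is stable under certain averages of the lag.*

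The proof uses the Volterra representation, Wiener chaos and the independence of white noise. The reciprocal indices $H=1/N$ are the hard case. There the lift of [NT] violates the sharp moment bound by a logarithmic factor, and it diverges as the time origin recedes [Xu, Appendix C].

For deterministic paths, Lyons and Victoir [LV] proved that every $\alpha$-Hölder path has a weakly geometric $\alpha$-Hölder lift, provided $1/\alpha$ is not an integer. Other constructions are in [U, TZ, BZ, Han]. At $\alpha=1/N$ they give a lift only after a loss of regularity. Broux and Zambotti [BZ] showed that sewing at the critical exponent loses a logarithm, and that this loss is unavoidable for general germs. To my knowledge, lossless lifting at $\alpha=1/N$ was not known for any $N\ge3$.

### 1.3 New results

**Theorem A.** *Let $H\in(0,1)$ with $H\ne1/2$, let $N=\lfloor1/H\rfloor$, and let $1/H<p<\infty$. On every filtered probability space there is a map $\mathcal L$ that assigns to each causal $X$ with $[X]_H<\infty$ a continuous causal step-$N$ lift $\mathbf X=\mathcal L(X)$, with the following properties.*

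**(a) Sharp bounds.** *There is $C=C(H,p,d)$ such that*
$$\|\mathbf X^k_{st}\|_{p/k}\le C\,[X]_H^k\,|t-s|^{kH},\qquad 1\le k\le N.$$
*Almost surely, $\mathbf X$ is a geometric $q$-rough path on compact intervals for every $q\in(1/H,N+1)$.*

**(b) Naturality.** *$\mathcal L(LX)=L_*\mathcal L(X)$ for every linear $L:\mathbb R^d\to\mathbb R^{d'}$.*

**(c) Covariance.** *Let $\phi(t)=t_0+\kappa t$ with $\kappa>0$. The lift of $X\circ\phi$ in the filtration $(\mathcal F_{\phi(t)})$ is $(\mathbf X_{\phi(s)\phi(t)})$. The lift of $X$ in its own filtration is $\Phi_\mu(X)$, where the measurable map $\Phi_\mu$ depends only on the law $\mu$ of $X$.*

**(d) Lipschitz stability.** *For all $\eta$ in a neighbourhood of $0$ depending only on $H$ and $p$,*
$$\|\mathcal L(X)^k_{st}-\mathcal L(Y)^k_{st}\|_{p/k}\le C_\eta\,([X]_H+[Y]_H)^{k-1}\,[X-Y]_{H+\eta}\,|t-s|^{kH+\eta}.$$

**(e) Stability under general approximation.** *Let $X^{(j)}$ be causal for a filtration $(\mathcal F^{(j)}_t)$, with $\sup_j[X^{(j)}]_H<\infty$. Suppose that $X^{(j)}_{st}\to X_{st}$ in $L^p$ for all $s,t$. Suppose also that $\mathbb E[\xi\mid\mathcal F_t^{(j)}]\to\mathbb E_t\xi$ in $L^1$ for all $t$ and all $\xi\in L^1$. Then the lifts of $X^{(j)}$ converge to $\mathbf X$. The convergence holds in $L^{p/k}$ at level $k$ for fixed $s,t$, and in probability in $q$-variation on compact intervals, for $q$ as in (a).*

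No independence, mixing, Gaussianity or integral representation is assumed.

**Corollary B.** *Let $H$ and $p$ be as in Theorem A.*

1. *Every $H$-sssi process with $\mathbb E|X_1|^p<\infty$ has a geometric lift that is causal for its own filtration, stationary and exactly self-similar, and that satisfies (a).*
2. *Every process on $[0,T]$ with $\|X_{st}\|_p\le M|t-s|^H$ has a lift that is adapted to its increments and satisfies (a). If $X$ is two-sided and $[X]_H<\infty$, the lifts built from the histories on $[-R,\infty)$ converge as $R\to\infty$, in the sense of (e), to the lift of $X$ in its own filtration.*

For fBm, part 1 together with (b) gives part 1 of Xu's theorem. It also covers Gaussian processes with arbitrarily correlated components, sssi processes in any finite Wiener chaos, and processes with only finitely many moments. Part 2 is new even for fBm at $H=1/N\le1/4$, where it removes both defects of the Nualart–Tindel lift noted above.

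By (a), the pathwise theory of [FV] applies to all these lifts. It gives one-form integrals, the chain rule, and unique solutions of equations with $\mathrm{Lip}^\gamma$ vector fields for $\gamma>1/H$. These are adapted because the lift is causal. The proof of the piecewise linear realisation in [Xu, Theorem 7.2] uses only causality and the bounds (a) for all $p$, so it applies whenever those hold.

**Theorem C (endpoint Lyons–Victoir theorem).** *Let $N\ge3$ be an integer. Every path $X:\mathbb R\to\mathbb R^d$ with $|X_{st}|\le M|t-s|^{1/N}$ has a step-$N$ lift with*
$$|\mathbf X^k_{st}|\le C_{N,d}\,M^k|t-s|^{k/N},\qquad 1\le k\le N.$$
*The lifting map is locally Lipschitz. It commutes with linear maps, time translations and time dilations. Moreover, for every $q\ge1$ with $q\ne2$, every continuous path of finite $q$-variation lifts to a weakly geometric $q$-rough path.*

**Proposition D (sharpness).**

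1. *There is a planar Gaussian $\frac12$-sssi process that has no step-2 lift with $\|\mathbf X^2_{st}\|_1\le C|t-s|$. There is a planar $\frac12$-Hölder path that has no lift to a weakly geometric $2$-rough path.*
2. *For each $H\in(0,1)$ there is an $H$-sssi process that has finite moments of all orders $p<1/H$ and has no continuous version.*

The deterministic failure at exponent $1/2$ is classical; we include a proof for completeness. Our last result sharpens part 3 of Xu's theorem for Xu's own models. As in [Xu], put
$$d_\alpha(U,V)=\max_{k\le N}\ \sup_{s<t}\ \frac{|U^k_{st}-V^k_{st}|}{|t-s|^{k\alpha}},$$
where $s,t$ range over a fixed compact interval containing $[0,1]$.

**Theorem E.** *Let $H=1/N$ with $N\ge4$, let $1/(N+1)<\alpha<H$, and let $1\le p<\infty$. For $0<\ell\le1$ and large $R$,*
$$\|d_\alpha(Y^{R,\ell},Y^0)\|_p\le C(R^{-H}+\ell^\varepsilon)\qquad\text{for every }0<\varepsilon<1-N\alpha .$$
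*This bound is false for every $\varepsilon>1-N\alpha$.*

### 1.4 Method, credit and limits

The proof of Theorem A has three steps.

1. We mollify $X$ at all scales $\lambda$ and define the lift as the holonomy of a flat connection on the $(t,\lambda)$ half-plane. This handles all levels $k$ with $kH<1$.
2. At $H=1/N$ the level-$N$ connection diverges logarithmically. We cancel the divergence by changing level $N-1$, instead of subtracting a counterterm at level $N$. This needs $N\ge3$, and the correction looks into the future.
3. We restore causality by a predictable projection. This works because level $N-1$ has regularity $1-1/N>1/2$.

Ordering iterated integrals by scale is Unterberger's idea [U]. Writing the lift as a quotient of signatures in an auxiliary variable follows [NT] and [Xu], where that variable is Brownian time. Estimates of type (d) for Unterberger's lift appear in [Han]. Lemma 2 below is a form of Lê's stochastic sewing lemma [L1, L2].

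The lift depends on a choice of mollifier, and I do not claim that it equals Xu's lift for fBm. At $H=1/N$, the causal lift depends on the filtration and the probability measure, while the pathwise lift of Theorem C anticipates. The borderline moment $p=1/H$ is not treated.

## 2. Lifts from flat connections

In Sections 2–6, $H$ and $p$ are as in Theorem A, and $M=[X]_H$. For $m\le N$ put
$$\mathcal A_m=\mathbb R\oplus\bigoplus_{k=1}^mL^{p/k}\big(\Omega;(\mathbb R^d)^{\otimes k}\big).$$
By Hölder's inequality, this is a Banach algebra under the truncated tensor product. We write $\|\cdot\|$ for the $L^{p/k}$ norm of an element of degree $k$. All derivatives and integrals are taken in $\mathcal A_m$. The Lie-valued elements form a closed Lie subalgebra $\mathfrak g_m$, and the $\mathcal F_t$-measurable elements form a closed subalgebra. Deterministic paths are the case where $\Omega$ is a point.

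Let $f$ be a continuous integrable $\mathfrak g_m$-valued function on an interval. The solution of $S'=Sf$ started at $1$ is a finite sum of iterated integrals of $f$. Approximating $f$ in $L^1$ by step functions shows that $S$ is a limit of products of exponentials. Hence $S\in G^m$ almost surely. The iterated integral formula also gives
$$\int\|f^k\|\le\epsilon^k\ \text{ for all }k\quad\Longrightarrow\quad\|S^k\|+\|(S^{-1})^k\|\le C\epsilon^k\ \text{ for all }k.\tag{2.1}$$

**Lemma 1.** *Let $A,B:\mathbb R\times(0,\infty)\to\mathfrak g_m$ be continuous, with $\partial_\lambda A$ and $\partial_tB$ continuous. Assume that*
$$\partial_\lambda A-\partial_tB=[A,B],\tag{2.2}$$
$$\|A^k(t,\lambda)\|+\|B^k(t,\lambda)\|\le C_0M^k\lambda^{kH-1},\qquad1\le k\le m.\tag{2.3}$$
*Define $U$ and $K$ by*
$$\partial_\lambda U_t(\lambda)=U_t(\lambda)B(t,\lambda),\quad U_t(0)=1,\qquad\partial_tK_{st}(\lambda)=K_{st}(\lambda)A(t,\lambda),\quad K_{ss}(\lambda)=1.$$
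*Then*
$$\mathbf Z_{st}=U_s(\lambda)\,K_{st}(\lambda)\,U_t(\lambda)^{-1}$$
*does not depend on $\lambda>0$. It is $G^m$-valued, it satisfies Chen's identity, and $\|\mathbf Z^k_{st}\|\le CM^k|t-s|^{kH}$.*

*Proof.* By (2.3), $B(t,\cdot)$ is integrable at $0$, so $U$ is well defined. Fix $s$ and $\lambda$, and put
$$\mathcal E_t=\partial_\lambda K_{st}+B(s,\lambda)K_{st}-K_{st}B(t,\lambda).$$
Differentiating the integral equation for $K$ in $\lambda$ gives $\partial_t\partial_\lambda K=(\partial_\lambda K)A+K\partial_\lambda A$. Hence, by (2.2),
$$\partial_t\mathcal E=\mathcal EA+K\big(\partial_\lambda A-\partial_tB-[A,B]\big)=\mathcal EA.$$
Since $\mathcal E_s=0$, we get $\mathcal E\equiv0$. Therefore $\partial_\lambda\mathbf Z_{st}=U_s\mathcal E_tU_t^{-1}=0$.

Chen's identity follows from $K_{st}=K_{su}K_{ut}$, using the same $\lambda$ for all three increments. For the bound, take $\lambda=t-s$. By (2.3), each of the three factors of $\mathbf Z_{st}$ is covered by (2.1) with $\epsilon=CM|t-s|^H$. ∎

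## 3. The levels below the critical one

Let $n$ be the largest integer with $nH<1$. Thus $n=N$ if $1/H\notin\mathbb N$, and $n=N-1$ otherwise.

Fix $\rho\in C_c^\infty((0,1))$ with $\rho\ge0$ and $\int\rho=1$, and put $\psi(r)=r\rho(r)$. Define
$$x(t,\lambda)=\int\rho(r)X_{t-\lambda r}\,dr,\qquad e(t,\lambda)=x(t,\lambda)-X_t.$$
The function $x$ is smooth for $\lambda>0$, and its partial derivatives are
$$a:=\partial_tx=\frac1\lambda\int\rho'(r)X_{t-\lambda r}\,dr,\qquad b:=\partial_\lambda x=-\frac1\lambda\int\psi'(r)X_{t-\lambda r}\,dr.\tag{3.1}$$
All derivatives of $\rho$ and $\psi$ have integral zero. So $X_{t-\lambda r}$ may be replaced by $X_{t-\lambda r}-X_t$ in (3.1) and in its $t$-derivatives. This gives
$$\|e\|\le M\lambda^H,\qquad\|\partial_t^ja\|+\|\partial_t^jb\|\le C_jM\lambda^{H-1-j}\quad(j\ge0).\tag{3.2}$$
It also shows that $a(t,\lambda)$ and $b(t,\lambda)$ are $\mathcal F_t$-measurable when $X$ is causal.

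Put $A^1=a$, and for $2\le k\le n$ define
$$A^k(t,\lambda)=-\int_\lambda^\infty[A^{k-1},b](t,\lambda')\,d\lambda'.\tag{3.3}$$
We claim that
$$\|\partial_t^jA^k\|\le C_jM^k\lambda^{kH-1-j}\qquad(j\ge0).\tag{3.4}$$
Indeed, by induction and the Leibniz rule, the $j$-th $t$-derivative of the integrand has norm at most $CM^k(\lambda')^{kH-2-j}$. This is integrable at infinity because $kH<1$. Dominated convergence also shows that these derivatives are jointly continuous.

Take $A=A^1+\dots+A^n$ and $B=b$ in $\mathcal A_n$. In degree one, (2.2) reads $\partial_\lambda a=\partial_tb$, which holds. In degree $k\ge2$ it reads $\partial_\lambda A^k=[A^{k-1},b]$, which holds by (3.3). Lemma 1 gives a multiplicative family, which we call $\mathbf X_\circ$. Its first level is
$$e(s,\lambda)+\big(x(t,\lambda)-x(s,\lambda)\big)-e(t,\lambda)=X_{st}.$$

So $\mathbf X_\circ$ is a step-$n$ lift that satisfies the moment bounds in (a). It is causal, because its value on $[s,t]$ involves $a$ and $b$ only at times at most $t$.

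**If $1/H\notin\mathbb N$, we set $\mathcal L(X)=\mathbf X_\circ$.**

## 4. The critical level

In this section and the next, $H=1/N$ with $N\ge3$, so that $n=N-1\ge2$. The integral (3.3) need not converge for $k=N$. We add a closed one-form of degree $n$ to the connection, chosen so that the degree-$N$ equation has an explicit bounded solution.

Write $F=A^n$. Define two fields of degree $n$:
$$w(t,\lambda)=-\int\psi(r)F(t+\lambda r,\lambda)\,dr,\qquad z(t,\lambda)=-\int_\lambda^\infty\partial_tw(t,\lambda')\,d\lambda'.\tag{4.1}$$
By (3.4), $\|\partial_tw\|\le CM^n\lambda^{nH-2}$. So $z$ is well defined, and
$$\partial_\lambda z=\partial_tw,\qquad\|w\|+\|z\|\le CM^n\lambda^{nH-1}.\tag{4.2}$$

Next define two fields of degree $N$:
$$Q=[z,e],\qquad P(t,\lambda)=\frac1\lambda\int\psi'(r)\int_{t-\lambda r}^t\big[X_\sigma-x(t,\lambda),\,F(\sigma+\lambda r,\lambda)\big]\,d\sigma\,dr.$$
For $\sigma\in[t-\lambda,t]$ we have $\|X_\sigma-x(t,\lambda)\|\le M\lambda^H$. With (3.2), (3.4) and (4.2), this gives
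$$\|P\|+\|Q\|\le CM^N\lambda^{NH-1}.\tag{4.3}$$

**The key identity.** We claim that
$$\partial_\lambda Q-\partial_tP=[F+z,b]+[a,w].\tag{4.4}$$

Fix $\lambda$ and drop it from the notation. Integration by parts in $r$ gives
$$w(t)=\frac1\lambda\int\psi'(r)\int_t^{t+\lambda r}F(\sigma)\,d\sigma\,dr,\qquad\text{and so}\qquad\partial_tw=\frac1\lambda\int\psi'(r)F(t+\lambda r)\,dr.$$
By the first formula, $P=P_0-[x,w]$, where
$$P_0(t)=\frac1\lambda\int\psi'(r)\int_{t-\lambda r}^t[X_\sigma,F(\sigma+\lambda r)]\,d\sigma\,dr.$$
By the second formula and (3.1),
$$\partial_tP_0=\frac1\lambda\int\psi'(r)\Big([X_t,F(t+\lambda r)]-[X_{t-\lambda r},F(t)]\Big)dr=[X_t,\partial_tw]+[b,F].$$
Since $\partial_t[x,w]=[a,w]+[x,\partial_tw]$, it follows that
$$\partial_tP=[b,F]-[a,w]-[e,\partial_tw].$$
On the other hand, $\partial_\lambda e=b$ and (4.2) give
$$\partial_\lambda Q=[\partial_tw,e]+[z,b].$$
Subtracting proves (4.4). The last two formulas also show that $\partial_tP$ and $\partial_\lambda Q$ are jointly continuous.

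**The corrected connection.** In $\mathcal A_N$, put
$$\widetilde A=A^1+\dots+A^n+z+Q,\qquad\widetilde B=b+w+P.$$
Since $n\ge2$, the degree-one parts are still $a$ and $b$. We check (2.2) degree by degree.

- In degrees below $n$, the equation is that of Section 3.
- In degree $n$, the left side changes by $\partial_\lambda z-\partial_tw=0$, and the right side is unchanged.
- In degree $N$, the equation is (4.4).

The bounds (2.3) follow from (3.2), (3.4), (4.2) and (4.3). Lemma 1 therefore gives a step-$N$ lift $\widetilde{\mathbf X}$ of $X$ with
$$\|\widetilde{\mathbf X}^k_{st}\|\le CM^k|t-s|^{kH},\qquad1\le k\le N.\tag{4.5}$$
Its levels below $n$ are those of $\mathbf X_\circ$.

*Proof of Theorem C.* Take $\Omega$ to be a point. Then (4.5) is the required bound. The Lipschitz and covariance properties of $\widetilde{\mathbf X}$ are proved in Section 6, along with (b)–(d).

The last assertion is trivial for $q=1$. For $q>1$, a continuous path of finite $q$-variation is a continuous time change of a $1/q$-Hölder path on a compact interval. Extend that path by constants. Lift it by Section 3 if $q\notin\mathbb N$, and by (4.5) if $q\in\{3,4,\dots\}$. Then compose the lift with the time change. ∎

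## 5. Restoring causality

The lift $\widetilde{\mathbf X}$ need not be causal, because $w(t,\lambda)$ involves times after $t$. We correct this with the following lemma. Write $\delta Z_{sut}=Z_{st}-Z_{su}-Z_{ut}$.

**Lemma 2.** *Let $1<r<\infty$, $\theta=\min(r,2)$ and $\nu=\gamma-1/\theta>0$. Let $Z_{st}$ and $c_{sut}$, for $s\le u\le t$, be random elements of a finite-dimensional space. Assume that:*

1. *$\|Z_{st}\|_r\le\Gamma|t-s|^\gamma$ and $\|c_{sut}\|_r\le\Gamma|t-s|^\gamma$;*
2. *$c_{sut}$ is $\mathcal F_t$-measurable, and $c_{suv}+c_{svt}=c_{sut}+c_{uvt}$ for $s\le u\le v\le t$;*
3. *$\mathbb E_sc_{sut}=\mathbb E_s\delta Z_{sut}$.*

*For a partition $\pi=\{s=t_0<\dots<t_j=t\}$, put*
$$I^\pi_{st}=\sum_{i=0}^{j-1}\big(\mathbb E_{t_i}Z_{t_it_{i+1}}+c_{s\,t_i\,t_{i+1}}\big).$$
*Then $\widehat Z_{st}=\lim_{|\pi|\to0}I^\pi_{st}$ exists in $L^r$ and is causal. It satisfies*
$$\delta\widehat Z=c,\qquad\mathbb E_s\widehat Z_{st}=\mathbb E_sZ_{st},\qquad\|\widehat Z_{st}\|_r\le C\Gamma|t-s|^\gamma,$$
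$$\|\widehat Z_{st}-I^\pi_{st}\|_r\le C\Gamma|t-s|^{1/\theta}|\pi|^\nu.\tag{5.1}$$

Note that $Z$ is not assumed to be causal.

*Proof.* Burkholder's inequality implies that martingale differences $D_i$ satisfy
$$\Big\|\sum_iD_i\Big\|_r\le C\Big(\sum_i\|D_i\|_r^\theta\Big)^{1/\theta}.\tag{5.2}$$
Assumptions 1 and 2 give $c_{sst}=c_{stt}=0$. For $u\in\pi$, apply assumption 2 to $(s,u,t_i,t_{i+1})$ and sum over $t_i\ge u$. The sum telescopes, and we get
$$I^\pi_{st}=I^{\pi\cap[s,u]}_{su}+I^{\pi\cap[u,t]}_{ut}+c_{sut}.\tag{5.3}$$

*A uniform bound.* Let $u<v<v'$ be consecutive points of $\pi$. By assumption 2,
$$I^\pi_{st}-I^{\pi\setminus\{v\}}_{st}=\mathbb E_uZ_{uv}+\mathbb E_vZ_{vv'}-\mathbb E_uZ_{uv'}+c_{uvv'}=:D_{uvv'}.$$
This variable is $\mathcal F_{v'}$-measurable and has norm at most $4\Gamma|v'-u|^\gamma$. By assumption 3, $\mathbb E_uD_{uvv'}=0$.

Let $h=t-s$, and suppose that $\pi$ has $j\ge2$ intervals. Form $\lfloor j/2\rfloor\ge j/3$ disjoint pairs of adjacent intervals. At least half of these pairs have total length at most $6h/j$. Remove the middle points of all such pairs. The change in $I^\pi_{st}$ is a sum of martingale differences, so by (5.2) its norm is at most
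$$C\Gamma h^{1/\theta}(6h/j)^\nu\le C'\Gamma h^\gamma j^{-\nu}.$$
At most $5j/6$ intervals remain. Repeat until one interval is left. The errors are dominated by a geometric series, so
$$\|I^\pi_{st}-\mathbb E_sZ_{st}\|_r\le C\Gamma h^\gamma,\qquad\mathbb E_sI^\pi_{st}=\mathbb E_sZ_{st}.\tag{5.4}$$

*Convergence.* If $\pi'$ refines $\pi$, then (5.3) gives
$$I^{\pi'}_{st}-I^\pi_{st}=\sum_{[u,v]\in\pi}\big(I_{uv}^{\pi'\cap[u,v]}-\mathbb E_uZ_{uv}\big).$$
By (5.4), the summands are martingale differences of norm at most $C\Gamma|v-u|^\gamma$. By (5.2), the sum has norm at most $C\Gamma h^{1/\theta}|\pi|^\nu$. This proves convergence and (5.1). Each $I^\pi_{st}$ is $\mathcal F_t$-measurable, so the limit is causal. The other claims follow from (5.3) and (5.4). ∎

### Level $n$

Put $y_{st}=\widetilde{\mathbf X}^n_{st}-(\mathbf X_\circ)^n_{st}$. The two lifts agree below level $n$. Hence $y$ is $\mathfrak L_n$-valued and $\delta y=0$. Also $\|y_{st}\|\le CM^n|t-s|^{nH}$.

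Apply Lemma 2 with $Z=y$, $c=0$, $r=p/n$ and $\gamma=nH$. The condition $\nu>0$ says that $nH>1/2$ and $nH>n/p$. These are exactly our assumptions $N\ge3$ and $p>1/H$. We obtain a causal additive $\mathfrak L_n$-valued family $\widehat y$. The difference $\Delta=\widehat y-y$ satisfies
$$\delta\Delta=0,\qquad\mathbb E_s\Delta_{st}=0,\qquad\|\Delta_{st}\|\le CM^n|t-s|^{nH}.\tag{5.5}$$

### Level $N$

Since $2n>N$, we have $\exp\Delta_{st}=1+\Delta_{st}$ in $G^N$. Put
$$\bar g_{st}=(1+\Delta_{st})\widetilde{\mathbf X}_{st}\in G^N,\qquad Z_{st}=(\log\bar g_{st})^N,\qquad g_{st}=\bar g_{st}-Z_{st}.$$
By (4.5) and (5.5), the degree-$k$ parts of these three families have norm at most $CM^k|t-s|^{kH}$.

Below level $n$, $\bar g$ agrees with $\mathbf X_\circ$. Its level $n$ is $(\mathbf X_\circ)^n+\widehat y$. So the levels of $\bar g$ up to $n$ are causal. Now
$$g=\exp\sum_{k\le n}(\log\bar g)^k$$
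is a polynomial in those levels. Hence $g$ is causal and $G^N$-valued.

Because $\Delta$ has degree $N-1$, we have $\widetilde{\mathbf X}_{su}\Delta_{ut}=\Delta_{ut}\widetilde{\mathbf X}_{su}+[X_{su},\Delta_{ut}]$. Chen's identity for $\widetilde{\mathbf X}$ then gives
$$\bar g_{su}\bar g_{ut}=\bar g_{st}+[X_{su},\Delta_{ut}].$$
Since $Z$ has top degree, it follows that
$$c_{sut}:=g_{su}g_{ut}-g_{st}=\delta Z_{sut}+[X_{su},\Delta_{ut}].\tag{5.6}$$

We check the hypotheses of Lemma 2 for $(Z,c)$, with $r=p/N>1$ and $\gamma=1$.

- The first expression in (5.6) shows that $c_{sut}$ is $\mathcal F_t$-measurable.
- The second expression shows that $c$ is $\mathfrak L_N$-valued, with norm at most $CM^N|t-s|$. It also gives the identity in assumption 2, because the increments of $X$ and the family $\Delta$ are additive.
- Since $X$ is causal, (5.5) gives $\mathbb E_u[X_{su},\Delta_{ut}]=[X_{su},\mathbb E_u\Delta_{ut}]=0$. This proves assumption 3.

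Lemma 2 yields a causal $\mathfrak L_N$-valued family $\widehat Z$ with $\delta\widehat Z=c$ and $\|\widehat Z_{st}\|\le CM^N|t-s|$.

**If $H=1/N$, we set $\mathcal L(X)=\mathbf X:=g+\widehat Z$.**

This family is causal and $G^N$-valued. Its first level is $X_{st}$, and it satisfies the moment bounds in (a). Finally,
$$\mathbf X_{su}\mathbf X_{ut}=g_{st}+c_{sut}+\widehat Z_{su}+\widehat Z_{ut}=g_{st}+\widehat Z_{st}=\mathbf X_{st}.$$

## 6. Proof of Theorem A and Corollary B

**(a)** Causality, Chen's identity and the moment bounds were proved above. Put $\mathbf X_t=\mathbf X_{0t}$ for $t\ge0$ and $\mathbf X_t=\mathbf X_{t0}^{-1}$ for $t<0$. The Carnot–Carathéodory distance satisfies $d_{CC}(1,g)\le C\sum_k|g^k|^{1/k}$. Hence
$$\mathbb E\,d_{CC}(\mathbf X_s,\mathbf X_t)^p\le CM^p|t-s|^{pH}.$$
Since $pH>1$, Kolmogorov's criterion gives a continuous version. It is still causal, because the filtration is complete.

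For $1/p<\beta<H$, the Besov–variation embedding [FV, Appendix A] gives, on any compact interval,
$$\|\mathbf X\|^p_{1/\beta\text{-var}}\le C\iint\frac{d_{CC}(\mathbf X_s,\mathbf X_t)^p}{|t-s|^{1+\beta p}}\,ds\,dt.\tag{6.1}$$
The right side has expectation at most $CM^p$. A weakly geometric $q'$-rough path is a geometric $q$-rough path whenever $N\le q'<q<N+1$ [FV, Chapter 8]. Letting $\beta\uparrow H$ completes the proof of (a).

**(b)** The construction uses only tensor products, Lie brackets, scalar integrals, derivatives, conditional expectations and limits. Each of these commutes with $L_*$.

**(c)** Replace $X$ by $X\circ\phi$. Then $e(t,\lambda)$ becomes $e(\phi(t),\kappa\lambda)$. A change of variables shows that each field $f\in\{a,b,A^k,w,z,P,Q\}$ becomes $\kappa f(\phi(t),\kappa\lambda)$. Hence $U_t(\lambda)$ becomes $U_{\phi(t)}(\kappa\lambda)$, and $K_{st}(\lambda)$ becomes $K_{\phi(s)\phi(t)}(\kappa\lambda)$. This proves covariance of $\mathbf X_\circ$ and $\widetilde{\mathbf X}$. In Lemma 2, $I^\pi_{st}$ becomes $I^{\phi(\pi)}_{\phi(s)\phi(t)}$. This proves covariance of $\mathcal L$.

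Define $\Phi_\mu$ as the lift of the coordinate process on $(C(\mathbb R;\mathbb R^d),\mu)$ in its own filtration. Composition with the continuous version of $X$ preserves $L^r$ norms and products. It also carries conditional expectations on path space to conditional expectations given $\mathcal F^X_t$. It therefore commutes with every step of the construction.

**(d)** Put $M=[X]_H+[Y]_H$. The fields $e,a,b$ are linear in $X$. So their differences satisfy (3.2) with $M$ replaced by $[X-Y]_{H+\eta}$ and $H$ replaced by $H+\eta$.

Every later object is built by linear operations and finite products. Expand each difference of two products as a telescoping sum, so that exactly one factor in each term is a difference. By induction along the construction, each degree-$k$ bound in Sections 2–5 then holds for the difference, with $M^k$ replaced by $M^{k-1}[X-Y]_{H+\eta}$ and $kH$ replaced by $kH+\eta$.

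The exponents are constrained in only three places.

- The integrals at $\lambda=0$ that define $U$ require $H+\eta>0$.
- The integrals at infinity in (3.3) and (4.1) require $nH+\eta<1$.
- When $H=1/N$, we apply Lemma 2, which is linear in $(Z,c)$, to the differences. This requires $kH+\eta>\max(1/2,k/p)$ for $k=n$ and $k=N$.

All these inequalities are strict at $\eta=0$, so they hold in a neighbourhood of $0$.

**(e)** The bounds in Sections 2–4 are uniform in $j$. By dominated convergence, the fields $e,a,b,A^k,w,z,P,Q$ converge pointwise in $\mathcal A_N$, as do the $t$-derivatives of $a,b,A^k,w$. The same then holds for $U$, $K$, $\mathbf X_\circ$ and $\widetilde{\mathbf X}$.

Let $r<\infty$. For bounded $\xi$, the conditional expectations converge in $L^r$. By density and contractivity, $\mathbb E[\xi_j\mid\mathcal F^{(j)}_t]\to\mathbb E_t\xi$ in $L^r$ whenever $\xi_j\to\xi$ in $L^r$. So each sum $I^\pi_{st}$ converges. Since (5.1) is uniform in $j$, first $\widehat y$ converges and then $\widehat Z$ does. This proves convergence in $L^{p/k}$.

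On a compact interval, Kolmogorov's criterion bounds a Hölder norm of the lifts in probability, uniformly in $j$. So the convergence is uniform, in probability. Interpolation with the uniform bound (6.1) gives convergence in $q$-variation [FV, Chapter 8]. ∎

The construction does not depend on $p$. So if $[X]_H<\infty$ for every $p$, a single lift satisfies (a) for every $p$. By Kolmogorov's criterion, it is then locally $\alpha$-Hölder for every $\alpha<H$.

*Proof of Corollary B.* (1) Here $[X]_H=\|X_1\|_p$. Let $\mathbf X=\Phi_\mu(X)$. The process $X'=\kappa^{-H}(X\circ\phi-X_{t_0})$ has law $\mu$, and its own filtration is $(\mathcal F^X_{\phi(t)})$. By (b) and (c),
$$\mathbf X^k_{\phi(s)\phi(t)}=\kappa^{kH}\,\Phi_\mu(X')^k_{st}.$$
Since $\Phi_\mu(X')$ has the law of $\mathbf X$, this gives joint stationarity and exact self-similarity.

(2) Extend $X$ by constants outside $[0,T]$, and lift it in its own filtration. For two-sided $X$, put $X^{(R)}_t=X_{t\vee(-R)}$. Then $[X^{(R)}]_H\le[X]_H$, and $X^{(R)}_{st}=X_{st}$ for large $R$. The σ-fields $\mathcal F_t^{X^{(R)}}$ increase to $\mathcal F^X_t$. By martingale convergence, (e) applies. ∎

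**Remark.** In (b) the filtration is held fixed. For fBm $B$ with independent components, $L_*\mathbf B$ is also the lift of $LB$ in *its own* filtration. Indeed, the orthogonal projection of $B$ onto $\ker L$ is independent of $LB$, and the two processes together generate $\mathcal F^B$. So $\mathcal F^B_t$ and $\mathcal F^{LB}_t$ give the same conditional expectations of functionals of $LB$.

## 7. Sharpness: proof of Proposition D

(1) Identify $\mathbb R^2$ with $\mathbb C$. Let $X$ have square-integrable stationary increments. Given a step-2 lift, let $S_{st}$ be its $(1,2)$ coordinate minus its $(2,1)$ coordinate. Chen's identity gives $\delta S_{sut}=\operatorname{Im}(\overline{X_{su}}X_{ut})$. Therefore
$$\Sigma_J:=S_{0,1}-\sum_{i=0}^{2^J-1}S_{i2^{-J},(i+1)2^{-J}}$$
is a function of $X$ alone, and
$$\mathbb E\Sigma_J=\sum_{j=1}^J2^{j-1}\beta(2^{-j}),\qquad\text{where }\beta(h)=\mathbb E\operatorname{Im}(\overline{X_{0,h}}X_{h,2h}).\tag{7.1}$$

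For the Gaussian example, take
$$X_t=\int_0^\infty\frac{e^{it\xi}-1}{\xi}\,\zeta(d\xi),$$
where $\zeta$ is a standard circularly symmetric complex white noise. This process is $\frac12$-sssi. Frullani's formula gives
$$\beta(h)=h\int_0^\infty\frac{2\sin\xi-\sin2\xi}{\xi^2}\,d\xi=2h\log2.$$
So $\mathbb E\Sigma_J=J\log2$. A bound $\|S_{st}\|_1\le C|t-s|$ would give $|\mathbb E\Sigma_J|\le2C$, a contradiction.

For the deterministic example, take the $\frac12$-Hölder path $\chi(t)=\sum_{k\ge0}2^{-k/2}e^{2\pi i2^kt}$. Let $X_t=\chi(\tau+t)-\chi(\tau)$, with $\tau$ uniform on $[0,1]$. With $\theta_k=2\pi2^kh$, orthogonality gives the telescoping sum
$$\beta(h)=\sum_{k\ge0}2^{-k}(2\sin\theta_k-\sin\theta_{k+1})=2\sin2\pi h.$$
So (7.1) diverges again. If $\chi$ had a lift of finite $2$-variation on $[0,2]$, then $\Sigma_J$ would be bounded uniformly in $J$ and $\tau$, a contradiction.

(2) Let $(u_i,\lambda_i)$ be a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $\lambda^{-2}\,du\,d\lambda$, and let $\epsilon_i$ be independent fair signs. Put
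$$X_{st}=\sum_i\epsilon_i\lambda_i^H\big(\mathbf 1_{[u_i,u_i+\lambda_i)}(t)-\mathbf 1_{[u_i,u_i+\lambda_i)}(s)\big).$$
The $r$-th absolute power of the summand has integral $2\int_0^\infty\lambda^{rH-2}\min(\lambda,t-s)\,d\lambda$ against the intensity. This is finite for $0<r<1/H$. So the sum converges absolutely and has all moments of order less than $1/H$. The intensity is invariant under $(u,\lambda)\mapsto(t_0+\kappa u,\kappa\lambda)$, so $X$ is $H$-sssi.

Flipping the signs of the pulses with $\lambda_i\in[1,2]$ preserves the law of $X$. So if $X$ had a continuous version, the sum of those pulses would have one too. But that sum is a nonconstant step process. ∎

## 8. The optimal lag exponent: proof of Theorem E

Here $(\mathcal F_t)$ is the filtration of the white noise that drives the fBm. We use the following facts from [Xu, Section 4]. They hold for every finite $p$, and $Y^\ell$ denotes $\lim_{R\to\infty}Y^{R,\ell}$.

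- **(X1)** (Propositions 4.6 and 4.10.) The lifts $Y^\ell$ agree below level $N$, and $(Y^{2\ell}-Y^\ell)^N_{st}=\int_s^t\xi^\ell(u)\,du$. The process $\xi^\ell$ is adapted, and $\|\xi^\ell(u)\|_p\le C$. For $T\ge4\ell$, $\xi^\ell(u)$ is within $L^p$-distance $C(\ell/T)^H$ of a centred variable that depends only on the noise in $[u-T,u-\ell]$.
- **(X2)** (Theorems 4.14 and 4.17.) $\|d_\alpha(Y^\ell,Y^0)\|_p\to0$ as $\ell\to0$. Also $\|d_\alpha(Y^{R,\ell},Y^\ell)\|_p\le CR^{-H}$, uniformly in $\ell\le1$.
- **(X3)** (The functional scaling identities and Theorem 4.7.) The variable $(Y^\ell-Y^0)^N_{\ell s,\ell t}$ has the law of $\ell\,(Y^1-Y^0)^N_{st}$. The lifts $Y^1$ and $Y^2$ have different laws on $[0,1]$.

*Upper bound.* We may assume $p\ge2$. Note that $\varepsilon<1-N\alpha<1/(N+1)<H$. When $u-s\ge4\ell$, take $T=u-s$ in (X1). The approximating variable is then centred and independent of $\mathcal F_s$. Hence, for all $u>s$,
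$$\|\mathbb E_s\xi^\ell(u)\|_p\le C\min\Big\{1,\Big(\frac{\ell}{u-s}\Big)^H\Big\}\le C\Big(\frac\ell{u-s}\Big)^\varepsilon.$$

Put $J_{st}=\int_s^t\xi^\ell(u)\,du$ and $Z_{st}=\mathbb E_sJ_{st}$. Then $\|Z_{st}\|_p\le C\ell^\varepsilon|t-s|^{1-\varepsilon}$ and $\mathbb E_s\delta Z_{sut}=0$. So Lemma 2 applies with $c=0$, $r=p$ and $\gamma=1-\varepsilon>1/2$.

The difference $J_{st}-I^\pi_{st}$ is a sum of martingale differences. By (5.2) and (X1), its norm is at most $C(|t-s|\,|\pi|)^{1/2}$. Therefore $\widehat Z=J$, and
$$\|J_{st}\|_p\le C\ell^\varepsilon|t-s|^{1-\varepsilon}.$$
Sum this bound over the lags $2^{-j}\ell$, $j\ge1$. By (X2),
$$\|(Y^\ell-Y^0)^N_{st}\|_p\le C\ell^\varepsilon|t-s|^{1-\varepsilon}.$$
This difference is additive, and $N\alpha<1-\varepsilon$. Kolmogorov's criterion with large $p$ gives $\|d_\alpha(Y^\ell,Y^0)\|_p\le C\ell^\varepsilon$. Adding the cutoff error from (X2) proves the bound.

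*Optimality.* Suppose that $Y^1=Y^0$ on $[0,1]$. Scaling would then give $Y^2=Y^0$ there as well, contrary to (X3). So there are $0\le s<t\le1$ with $c_0:=\|(Y^1-Y^0)^N_{st}\|_p>0$. By scaling,
$$\|d_\alpha(Y^\ell,Y^0)\|_p\ge\frac{c_0\,\ell}{(\ell(t-s))^{N\alpha}}\ge c_0\,\ell^{1-N\alpha}.$$
Letting $R\to\infty$ and then $\ell\to0$ excludes every exponent $\varepsilon>1-N\alpha$. ∎
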